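\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\Fb}{\overline F}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\HN}{\mathrm{HN}}
\DeclareMathOperator{\slo}{sl}
\newcommand{\smax}{\slo_{\max}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Rep}{Rep}
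\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Fil}{Fil}

\begin{document}
\setcounter{tocdepth}{1}
\title[An elementary construction of the Harder-Narasimhan strata]{An elementary construction of the Harder-Narasimhan stratification of the $\BdR^+$-Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Nguyen and Viehmann that modifications of the trivial $G$-bundle on the Fargues-Fontaine curve have a canonical reduction, and that its slope vector stratifies the $\BdR^+$-Grassmannian. The underlying tensor product theorem is proved from scratch, by an induction on the dimension that uses only linear algebra, Galois descent and the Nullstellensatz. Neither buildings nor Kempf's instability theory are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a finite extension of $\Q_p$, and consider a connected reductive group $G$ over $F$. A geometric point $x$ of the $\BdR^+$-Grassmannian $\Gr_G$ determines a modification $\E_{1,x}$ of the trivial $G$-bundle on the Fargues-Fontaine curve. The isomorphism class of $\E_{1,x}$ defines the Newton stratification, and the points where $\E_{1,x}$ is semi-stable form the admissible locus. If one tests semi-stability only on the reductions that come from parabolic $F$-subgroups of $G$, one obtains instead the weakly admissible locus of \cite{RZ} and \cite{Vie}.

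In \cite{NV}, Nguyen and Viehmann make this second locus the open stratum of a stratification. Their main theorem has three parts, which we quote with the numbering of the arXiv version. First, the Harder-Narasimhan filtrations that $x$ induces on the representations of $G$ form an exact tensor filtration \cite[Thm.~3.4]{NV}. Second, its stabilizer is the unique parabolic subgroup whose slope vector is maximal and regular \cite[Prop.~3.10]{NV}. Third, this slope vector is semi-continuous in $x$, its fibers are locally closed, and the closed strata are explicit unions of generalized semi-infinite orbits \cite[Thm.~4.2]{NV}. In this article we reprove the three parts, for all $G$ and all $x$, as Theorem \ref{thmfil}, Proposition \ref{propred} and Theorem \ref{thmstrat}. This includes modifications of basic bundles $\E_b$, for which the theory is defined in \cite[Section 8]{NV} by passing to the inner form $G_b$.

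The difficult point is a statement about $F$-vector spaces $V$ with a $\BdR^+$-lattice in $V\otimes_F\BdR$: if $V$ and $W$ are semi-stable, then so is $V\otimes W$. Our argument for it is the following. Suppose that a subspace $U$ destabilizes $V\otimes W$. By specialization we find a second pair of lattices for which $U$ is still destabilizing, and which are diagonal in bases defined over a finite extension of $F$. For these lattices, one of the two factors is visibly not semi-stable. We add them to the given ones with a weight $t\geq 0$. As $t$ grows, $U$ stays destabilizing, and at some moment both factors are semi-stable while one of them is not stable. That factor breaks into two smaller semi-stable pieces of the same slope, and induction gives a contradiction. The complete proof is Section \ref{sectensor}.

The second and third parts are then deduced from one identity, \eqref{eqkey}. It says that the pairing of the Harder-Narasimhan vector with a dominant weight is the maximal slope of the corresponding representation. In particular, we need no closure relations between semi-infinite orbits.

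Let us compare this with earlier work. The theory was begun by Fargues \cite{Far} for $\GL_n$ and minuscule modifications, and the stratification was also constructed by Shen \cite{Shen}. Both \cite{NV} and \cite{Shen} take the tensor product theorem from Cornut and Peche Irissarry \cite{CP}. It rests on Cornut's article \cite{Cor}, which uses CAT(0) metrics on spaces of filtrations, convex projections and Busemann functions. In \cite{CT}, Chen and Tong extend this method, and the stratification, to arbitrary $b$. We do not treat non-basic $b$.

For filtrations in place of lattices, the tensor product theorem has proofs by Faltings and W\"ustholz \cite{FW} through bundles on curves, by Faltings \cite{Fal} through a deformation argument, and by Totaro \cite{Tot} through Kempf's instability filtration. There is also an elementary proof for multi-filtered spaces by Andr\'e \cite{And11}. These theorems do not apply directly, because semi-stability of a lattice differs from that of the associated filtration \cite[Ex.~4.10]{Vie}. Instability filtrations are also the tool of Levin and Wang-Erickson for Kisin modules \cite{LWE}, and they are combined with an induction on ranks in the recent work of Chen and Yuan on adelic bundles \cite{CY}.

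Several of our ingredients have older origins. The use of many filtrations at once, together with Galois descent, is taken from the literature just mentioned. We also claim no credit for the device of deforming the degree function until a factor stops being stable. We remember it in connection with Faltings' work on filtered spaces \cite{Fal}, and a similar induction over critical subspaces occurs in \cite{BCCT}. Our specialization step is modelled on the use of elementary divisors in the proof of the Hilbert-Mumford criterion \cite[Ch.~2, \S1]{MFK}. Testing slope vectors on highest weight modules is familiar from bundles on curves, see \cite{Schi}, and the compactness argument for closedness goes back to \cite[Ch.~1]{RZ}. Our contribution is to combine these into a direct proof for lattices.

No result of \cite{NV}, \cite{CP} or \cite{Cor}, and no other tensor product theorem, is used. Beyond the structure theory of reductive groups, we quote that tensor filtrations are split by cocharacters, and that Zariski closed subsets of affinoid perfectoid spaces are affinoid perfectoid. To label the strata by elements of $B(G)$ we also use standard properties of the Kottwitz invariant. In Section \ref{secflag} we recover the comparison with the weakly admissible locus and with the strata of Dat, Orlik and Rapoport \cite{DOR}. The applications in \cite{NV} to non-emptiness in a given Schubert cell, classical points, Newton strata and dimensions are not revisited.

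\section*{Notation}
\begin{itemize}
\item $\Fb$ is an algebraic closure of $F$, and $\Gamma=\Gal(\Fb|F)$.
\item $C$ is a complete algebraically closed extension of $\Fb$. We put $\cO=\BdR^+(C)$ and $K=\BdR(C)$. Then $\cO$ is a complete discrete valuation ring with residue field $C$, and it contains $\Fb$. Let $\xi$ be a uniformizer and $\val$ the normalized valuation.
\item Parabolic and Levi subgroups of $G$ are understood to be defined over $F$. By $\Rep_FG$ we denote the category of finite-dimensional algebraic representations over $F$.
\item $T\subseteq B\subseteq G_{\Fb}$ are a maximal torus and a Borel subgroup. The group $X_*(T)$ is independent of the pair $(T,B)$ up to canonical isomorphism. It thus carries an action of $\Gamma$ preserving the positive coroots.
\item For $\nu,\nu'\in X_*(T)_\Q$, dominant or not, $\nu\leq\nu'$ means that $\nu'-\nu$ is a non-negative combination of positive coroots. Equivalently, $\langle\chi,\nu\rangle\leq\langle\chi,\nu'\rangle$ for all dominant $\chi\in X^*(T)$. It is enough to test this on a finite set of generators of the dominant cone.
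\item $\Gr_G$ is the \'etale sheafification of $(R,R^+)\mapsto G(\BdR(R))/G(\BdR^+(R))$, see \cite[19.1]{SW}. We have $\Gr_G(C)=G(K)/G(\cO)$. For dominant $\mu$, the Schubert cell $\Gr_{G,\mu}(C)$ is the $G(\cO)$-orbit of $\mu(\xi)^{-1}$, and $\Gr_{G,\leq\mu}$ is the corresponding closed Schubert variety.
\item A class $[b]$ in the Kottwitz set $B(G)$ is determined by its dominant Newton point $\nu_b\in X_*(T)_\Q^\Gamma$ and by $\kappa_G(b)\in\pi_1(G)_\Gamma$, and $\kappa_G$ is bijective on basic classes \cite{Kot}. We write $[b]\leq[b']$ if $\nu_b\leq\nu_{b'}$ and $\kappa_G(b)=\kappa_G(b')$. The image of a cocharacter $\lambda$ in $\pi_1(G)_\Gamma$ is $\lambda^{\sharp_G}$.
\item For $x\in\Gr_{G,\mu}(C)$ let $\kappa(x)=\mu^{\sharp_G}$. This function is locally constant on $|\Gr_G|$, see \cite[III.3]{FS}.
\end{itemize}

\section{The Harder-Narasimhan formalism for vector spaces with lattices}

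\subsection{Generalities on lattices}

Let $V$ be a finite-dimensional $F$-vector space. A modification of the trivial vector bundle with fiber $V$ is given by a lattice $\Lambda=gV_\cO$ in $V_K$, where $g\in\GL(V_K)$. In \cite[Section 2.2]{NV} its degree is defined as
\[
\deg\Lambda=-\val\det g .
\]
Its strict subobjects correspond to the sub-isocrystals of the trivial isocrystal, that is, to the $F$-subspaces $U\subseteq V$, with the lattices $\Lambda\cap U_K$. Thus we can forget about the curve. For the induction we have to allow larger base fields and several lattices.

\begin{definition}
Fix a finite extension $k$ of $F$ and a finite family $(\tau_i,a_i)_{i\in I}$ of $F$-embeddings $\tau_i:k\to\Fb\subset\cO$, not necessarily distinct, and real weights $a_i\geq0$.
\begin{enumerate}
\item A \emph{latticed space} is a finite-dimensional $k$-vector space $V$ with a lattice $\Lambda_i\subset V\otimes_{k,\tau_i}K$ for each $i$. A morphism is a $k$-linear map sending each lattice into the corresponding one. Subspaces carry the intersection lattices and quotients the image lattices. Direct sums and tensor products are formed for each $i$ separately.
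\item We put $\deg V=\sum_ia_i\deg\Lambda_i$. The slope of $V\neq0$ is $\slo(V)=\deg V/\dim V$.
\item $V\neq 0$ is \emph{semi-stable} if $\slo(U)\leq\slo(V)$ for all subspaces $0\neq U\subsetneq V$. It is \emph{stable} if all these inequalities are strict.
\end{enumerate}
When we speak of a single lattice, its weight is $1$.
\end{definition}

If $\xi^nV_\cO\subseteq\Lambda\subseteq\xi^{-n}V_\cO$, then $\deg(\Lambda\cap U_K)$ is an integer of absolute value at most $n\dim U$. Hence the subspaces of a latticed space $V\neq0$ have only finitely many slopes. We denote the largest by $\smax(V)$.

Since $\Lambda\cap U_K$ is a direct summand of $\Lambda$, we can choose $g$ block triangular with respect to $U$. Computing determinants gives
\begin{equation}\label{eqadd}
\deg V=\deg U+\deg V/U,\qquad \slo(V\otimes W)=\slo(V)+\slo(W).
\end{equation}
Enlarging a lattice increases its degree. So for a morphism $f:V\to V'$, with $f(V)$ viewed as a subspace of $V'$, we have
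\begin{equation}\label{eqmor}
\deg V\leq\deg\ker f+\deg f(V).
\end{equation}
Finally, let $\Lambda=gV_\cO$, let $r=\dim U$, and let $u$ be a generator of $\bigwedge^rU$. The direct summand $\bigwedge^r(\Lambda\cap U_K)$ of $\bigwedge^r\Lambda$ equals $Ku\cap\bigwedge^r\Lambda$. Therefore
\begin{equation}\label{eqplu}
\deg(\Lambda\cap U_K)=\max\{n\mid \xi^{-n}u\in\textstyle\bigwedge^r\Lambda\}=\val(g^{-1}u).
\end{equation}
Here the valuation of a vector is the least valuation of its coordinates in a basis of $\bigwedge^rV$.

\subsection{Filtrations and base change}

This subsection is the usual formalism, compare \cite{And09}.

Let $k'|k$ be a finite Galois extension. Replace each $(\tau_i,a_i)$ by the pairs $(\tau,a_i/[k':k])$, where $\tau$ runs through the extensions of $\tau_i$ to $k'$. Give $V_{k'}\otimes_{k',\tau}K=V\otimes_{k,\tau_i}K$ the lattice $\Lambda_i$. This makes $V_{k'}$ a latticed space. The construction commutes with tensor products, and $\deg U_{k'}=\deg U$ for every subspace $U\subseteq V$.

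\begin{lemma}\label{lembasic}
Let $V\neq0$ be a latticed space, and let $V'$ denote a non-zero proper subspace.
\begin{enumerate}
\item $\smax(V)\leq\max\{\smax(V'),\smax(V/V')\}$.
\item There is a largest subspace $V_1$ of slope $\smax(V)$.
\item If $\slo(V')=\smax(V)$, then $\smax(V/V')\leq\smax(V)$. The inequality is strict if $V'=V_1$.
\item $\smax(V_{k'})=\smax(V)$ for every finite Galois extension $k'|k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply \eqref{eqmor} to $U\to V/V'$ for each subspace $U$. Applied to the sum map $U\oplus U'\to V$, the same inequality reads
\[
\deg U+\deg U'\leq\deg(U\cap U')+\deg(U+U').
\]
So a sum of subspaces of maximal slope has maximal slope, which is (2). Assertion (3) follows from $\deg(U/V')=\deg U-\deg V'$ for $U\supsetneq V'$.

For (4), let $U\subseteq V_{k'}$ be a subspace and $\gamma\in\Gal(k'|k)$. The image of $\gamma U$ under $1\otimes\tau$ is the image of $U$ under $1\otimes\tau\gamma$. Summing over $\tau$ gives $\deg\gamma U=\deg U$. Hence $(V_{k'})_1$ is Galois stable, and so it comes from a subspace of $V$.
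\end{proof}

\begin{prop}\label{prophn}
A latticed space $V$ has a unique finite decreasing filtration $(V^{\geq s})_{s\in\R}$ such that each non-zero $\gr^sV$ is semi-stable of slope $s$. Morphisms respect these filtrations.
\end{prop}

This is the Harder-Narasimhan filtration of $V$. Its smallest non-zero step is $V_1$.

\begin{proof}
For existence, start with $V_1$ and continue with $V/V_1$, using Lemma \ref{lembasic}(3). Now let $f:V\to W$ be a morphism, and choose such filtrations on $V$ and $W$. By Lemma \ref{lembasic}(1), all non-zero subspaces of $W/W^{\geq s}$ have slope less than $s$. By \eqref{eqmor}, every morphism to $W/W^{\geq s}$ from a semi-stable space of slope at least $s$ is therefore zero. Going through the graded pieces of $V^{\geq s}$, we get $f(V^{\geq s})\subseteq W^{\geq s}$. The case $f=\mathrm{id}$ gives uniqueness.
\end{proof}

\subsection{Tensor products}\label{sectensor}

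\begin{thm}\label{thmtensor}
For non-zero latticed spaces $V$ and $W$ we have
\[
\smax(V\otimes W)\leq\smax(V)+\smax(W).
\]
In particular, a tensor product of semi-stable spaces is semi-stable.
\end{thm}

Call a non-zero subspace $U\subseteq V\otimes W$ \emph{destabilizing} if $\slo(U)>\slo(V)+\slo(W)$. The following lemma supplies the auxiliary lattices.

\begin{lemma}\label{lemspec}
Let $k\subset\Fb$ be finite over $F$. Let $V$ and $W$ be $k$-vector spaces with single lattices $\Lambda\subset V_K$ and $\Lambda'\subset W_K$, and let $U\subseteq V\otimes W$ be destabilizing. Then there are a finite Galois extension $k'\subset\Fb$ of $k$ and lattices $\Lambda_0\subset V_K$, $\Lambda'_0\subset W_K$ with respect to which $U_{k'}$ is destabilizing and at least one of $V_{k'}$, $W_{k'}$ is not semi-stable.
\end{lemma}

\begin{proof}
Fix bases of $V$ and $W$, and let $H=\GL(V)\times\GL(W)$. By the theory of elementary divisors, $\Lambda=hdV_\cO$ and $\Lambda'=h'd'W_\cO$, where $(h,h')\in H(\cO)$ and where $d,d'$ are diagonal with powers of $\xi$ on the diagonal.

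Let $r=\dim U$, let $\delta=\deg U$, and let $u$ generate $\bigwedge^rU$. The matrix $d\otimes d'$ multiplies the standard basis vectors $e_J$ of $\bigwedge^r(V\otimes W)$ by certain powers $\xi^{-w_J}$. Write $(h\otimes h')^{-1}u=\sum_Jc_J(h,h')e_J$, where the $c_J$ are regular functions on $H$ defined over $k$. Then \eqref{eqplu} says
\begin{equation}\label{eqmin}
\deg U=\min_J\big(w_J+\val c_J(h,h')\big).
\end{equation}
Thus the reduction of $(h,h')$ modulo $\xi$ is a solution in $H(C)$ of the equations
\[
c_J=0\quad\text{for all $J$ with } w_J<\delta .
\]
By the Nullstellensatz they have a solution $(h_0,h_0')\in H(k')$ for some finite Galois extension $k'$. Put $\Lambda_0=h_0dV_\cO$ and $\Lambda_0'=h_0'd'W_\cO$. The degrees of $V$ and $W$ are unchanged, and \eqref{eqmin} for $(h_0,h'_0)$ shows that the new degree of $U_{k'}$ is at least $\delta$. So $U_{k'}$ is destabilizing.

If $d$ and $d'$ were both scalar, all non-zero subspaces of $V\otimes W$ would have the same slope. So one of them, say $d$, is not scalar. By \eqref{eqplu}, the $j$th column of $h_0$ spans a line in $V_{k'}$ of degree $-\val d_{jj}$ with respect to $\Lambda_0$. These numbers are not all equal, and their mean is $\slo(V_{k'})$. Hence $V_{k'}$ is not semi-stable.
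\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtensor}]
We use induction on $\dim V+\dim W$, for all fields $k$ and all families $(\tau_i,a_i)$ at once.

\emph{Case 1: one factor, say $V$, is not stable.} Then there is a subspace $0\neq V'\subsetneq V$ of slope $\smax(V)$. By Lemma \ref{lembasic}(3), both $V'$ and $V/V'$ have maximal slope at most $\smax(V)$. Since lattices are free modules, $V'\otimes W$ is a latticed subspace of $V\otimes W$ with quotient $(V/V')\otimes W$. The claim follows from Lemma \ref{lembasic}(1) and the induction hypothesis.

\emph{Case 2: both factors are stable.} We have to exclude a destabilizing subspace $U$. The number $\slo(U)-\slo(V)-\slo(W)$ is a linear combination, with coefficients $a_i\geq0$, of the corresponding numbers for the single pairs of lattices. Hence $U$ is destabilizing for the $i$th pair alone, for some $i$. Apply Lemma \ref{lemspec} to this pair, viewing $k$ as a subfield of $\Fb$ via $\tau_i$, and extend scalars to the resulting field $k'$. By Lemma \ref{lembasic}(4), $V_{k'}$ and $W_{k'}$ are semi-stable.

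Now add one member to the family: the inclusion $k'\subset\Fb$, with a weight $t\geq0$ and with the lattices $\Lambda_0$, $\Lambda'_0$. Denote the new slopes by $\slo_t$. Since $U_{k'}$ is destabilizing for the old family and for the new member,
\begin{equation}\label{eqdest}
\slo_t(U_{k'})>\slo_t(V_{k'})+\slo_t(W_{k'})\quad\text{for all }t\geq0 .
\end{equation}
Let $\phi(t)$ be the maximum of the numbers $\slo_t(Z')-\slo_t(Z)$, where $Z$ is $V_{k'}$ or $W_{k'}$ and $0\neq Z'\subsetneq Z$. Only finitely many affine functions of $t$ occur here, and by Lemma \ref{lemspec} one of them is strictly increasing. So $\phi$ is continuous and positive for large $t$, whereas $\phi(0)\leq0$. Choose $t\geq 0$ with $\phi(t)=0$. For this weight both factors are semi-stable, and one of them is not stable. Their dimensions have not changed, so Case 1 applies to them. It contradicts \eqref{eqdest}.
\end{proof}

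\begin{cor}\label{cortensor}
We have $(V\otimes W)^{\geq s}=\sum_{a+b=s}V^{\geq a}\otimes W^{\geq b}$.
\end{cor}

\begin{proof}
Each lattice of $V$ and of $W$ has an $\cO$-basis adapted to the Harder-Narasimhan filtration. Taking products of these bases, one sees that the $s$th graded piece of the right hand side is the latticed space $\bigoplus_{a+b=s}\gr^aV\otimes\gr^bW$. By Theorem \ref{thmtensor}, \eqref{eqadd} and Lemma \ref{lembasic}(1), it is zero or semi-stable of slope $s$. Now use the uniqueness in Proposition \ref{prophn}.
\end{proof}

\section{The Harder-Narasimhan formalism for reductive groups}

\subsection{Construction}

From now on $k=F$ and there is a single lattice, so all slopes are rational. For $x=gG(\cO)\in\Gr_G(C)$ and $V\in\Rep_FG$, let $V_x$ be the space $V$ with the lattice $gV_\cO$.

A \emph{$G$-filtration} assigns to each $V\in\Rep_FG$ a finite decreasing $\Q$-filtration by $F$-subspaces. It is required to be functorial and compatible with tensor products, to place the trivial representation in degree $0$, and to make $V\mapsto\gr V$ exact. In the language of \cite[Def.~3.2]{NV}, this is an isoc-filtration of the trivial $G$-bundle.

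\begin{thm}\label{thmfil}
For each $x\in\Gr_G(C)$ there is a unique $G$-filtration whose value on every $V\in\Rep_FG$ is the Harder-Narasimhan filtration of $V_x$.
\end{thm}

\begin{proof}
Uniqueness is clear. As $V\mapsto V_x$ is a tensor functor, functoriality follows from Proposition \ref{prophn}, and compatibility with tensor products from Corollary \ref{cortensor}. The trivial representation has slope $0$. The additive functor $\gr$ is exact because $\Rep_FG$ is semisimple.
\end{proof}

Every $G$-filtration is split, see \cite[IV.2.4]{SR} or \cite[Section 4.2]{DOR}. This means that there is a rational cocharacter $v$ of $G$, defined over $F$, such that $V^{\geq s}$ is the sum of the weight spaces of $v$ of weight at least $s$, for all $V$ and $s$. The stabilizer of the filtration is the parabolic subgroup on whose Lie algebra $v$ has non-negative weights, and the centralizer of $v$ is a Levi subgroup of it.

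\begin{definition}
Let $P_x$ be the stabilizer of the filtration of Theorem \ref{thmfil}. The \emph{Harder-Narasimhan vector} $v(x)\in X_*(T)^\Gamma_\Q$ is the dominant conjugate of a splitting $v$. By \eqref{eqkey} below, it does not depend on the choice of $v$.
\end{definition}

\subsection{Parabolic reductions}

Let $Q$ be a parabolic subgroup of $G$, with unipotent radical $N_Q$ and a Levi subgroup $M$. Choosing $T\subseteq M_{\Fb}$ and $B\subseteq Q_{\Fb}$, we view each central rational cocharacter of $M$ defined over $F$ as an element of $X_*(T)_\Q^\Gamma$. It is called \emph{$Q$-regular} if it pairs positively with all roots in $N_Q$.

By the Iwasawa decomposition, $x=qG(\cO)$ for some $q\in Q(K)$. The \emph{slope vector} $v_Q(x)$ is the central rational cocharacter of $M$ over $F$ determined by
\[
\langle\psi,v_Q(x)\rangle=-\val\psi(q)\quad\text{for all characters $\psi$ of $Q$ defined over $F$.}
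\]
The right hand side is the degree of the line bundle obtained via $\psi$ from the reduction of $\E_{1,x}$ to $Q$. So this is the slope vector of \cite{NV}. It need not be dominant.

For each dominant $\chi\in X^*(T)$, take the irreducible representation of highest weight $\chi$ over a finite Galois extension that splits $G$, and regard it as an object $V(\chi)$ of $\Rep_FG$. The highest weights of $V(\chi)_{\Fb}$ are the Galois conjugates of $\chi$. They all have the same pairing with any element of $X_*(T)^\Gamma_\Q$.

\begin{lemma}\label{leminv}
The subspace $U=V(\chi)^{N_Q}$ of $V(\chi)_x$ has slope $\langle\chi,v_Q(x)\rangle$.
\end{lemma}

\begin{proof}
The highest weight vectors for $M$ in $U_{\Fb}$ are the highest weight vectors for $G$ in $V(\chi)_{\Fb}$. So $U\neq0$, and any central rational cocharacter $\nu$ of $M$ over $F$ acts on $U$ with the single weight $\langle\chi,\nu\rangle$. As $U$ is stable under $Q$, its lattice is $qU_\cO$. If $\psi$ is the character of $Q$ on $\det U$, we obtain
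\[
\deg U=-\val\psi(q)=\langle\psi,v_Q(x)\rangle=\dim U\cdot\langle\chi,v_Q(x)\rangle.\qedhere
\]
\end{proof}

\begin{prop}\label{propred}
Let $x\in\Gr_G(C)$. For every dominant $\chi$ we have
\begin{equation}\label{eqkey}
\langle\chi,v(x)\rangle=\smax(V(\chi)_x).
\end{equation}
Moreover, $v_Q(x)\leq v(x)$ for every parabolic subgroup $Q$, and $P_x$ is the unique $Q$ for which $v_Q(x)$ is $Q$-regular and equal to $v(x)$.
\end{prop}

\begin{proof}
Let $P=P_x$, let $v$ be a splitting, and choose $T\subseteq B$ such that $v$ is a dominant cocharacter of $T$. The maximal slope of $V(\chi)_x$ is the largest weight of $v$ on $V(\chi)$, which is $\langle\chi,v\rangle$. This proves \eqref{eqkey}. Together with Lemma \ref{leminv}, it gives $\langle\chi,v_Q(x)\rangle\leq\langle\chi,v(x)\rangle$ for all dominant $\chi$. Thus $v_Q(x)\leq v(x)$.

The largest subspace of maximal slope in $V(\chi)_x$ is the top weight space of $v$, and this space equals $V(\chi)^{N_P}$. Indeed, the Lie algebra of $N_P$ raises weights strictly, and by the proof of Lemma \ref{leminv}, $v$ acts on $V(\chi)^{N_P}$ with weight $\langle\chi,v\rangle$. By that lemma and \eqref{eqkey} we get $v_P(x)=v(x)$. This vector is $P$-regular by the definition of $P$.

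Conversely, suppose that $v_Q(x)$ is $Q$-regular and equal to $v(x)$. Then $Q$ and $P$ have the same type, so $Q_{\Fb}=hP_{\Fb}h^{-1}$ for some $h\in G(\Fb)$. Let $\chi$ be dominant and regular. The subspace $V(\chi)^{N_Q}$ has maximal slope, so it lies in $V(\chi)^{N_P}$. Over $\Fb$ it is the translate of that space by $h$. Hence $h$ stabilizes $V(\chi)^{N_P}_{\Fb}$. The stabilizer of this space contains $P_{\Fb}$. If it were larger, it would contain the root group of $-\alpha$ for a simple root $\alpha$ in $N_P$. But as $\chi$ is regular, a root vector for $-\alpha$ sends a highest weight vector of weight $\chi$ to a non-zero vector of smaller $v$-weight. So $h\in P(\Fb)$ and $Q=P$.
\end{proof}

\subsection{The associated class in $B(G)$}

For $Q$ and $M$ as above and a cocharacter $\lambda$ of $M_{\Fb}$, consider the generalized semi-infinite orbit
\[
S_{\lambda,Q}(C)=N_Q(K)M(\cO)\lambda(\xi)G(\cO)/G(\cO).
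\]
For fixed $Q$ these sets cover $\Gr_G(C)$, by the Iwasawa decomposition and the Cartan decomposition for $M$. On $S_{\lambda,Q}(C)$ the slope vector $v_Q$ has a constant value $v_{Q,\lambda}$, given by $\langle\psi,v_{Q,\lambda}\rangle=-\langle\psi,\lambda\rangle$ for the characters $\psi$ of $Q$ over $F$. This is the Newton point of the basic class in $B(M)$ with Kottwitz point $-\lambda^{\sharp_M}$. Further, $\kappa=-\lambda^{\sharp_G}$ on $S_{\lambda,Q}(C)$, because the natural homomorphism $G(K)\to\pi_1(G)$ is trivial on $G(\cO)$ and on $N_Q(K)$.

Following \cite{NV}, let $B(G)_{\HN}$ be the set of classes that come from a basic class in $B(M)$ with $Q$-regular Newton point, for some $Q$ and $M$.

\begin{prop}\label{propclass}
For $x\in\Gr_G(C)$ there is a unique class $\HN(x)\in B(G)$ with Newton point $v(x)$ and Kottwitz point $\kappa(x)$. The image of $\HN$ is $B(G)_{\HN}$.
\end{prop}

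\begin{proof}
Let $M$ be a Levi subgroup of $P_x$, and choose $\lambda$ with $x\in S_{\lambda,P_x}(C)$. By Proposition \ref{propred}, the basic class in $B(M)$ with Kottwitz point $-\lambda^{\sharp_M}$ gives an element of $B(G)_{\HN}$ with the required invariants.

Conversely, let $[b_M]\in B(M)$ be basic, for any Levi subgroup $M$. Choose a maximal $F$-torus $T'\subseteq M$ whose split part is central in $M$, which exists by \cite[Thm.~6.21]{PR}. Choose $\lambda\in X_*(T')$ with $-\lambda^{\sharp_M}=\kappa_M(b_M)$. By Proposition \ref{propred} for the group $T'$, the filtration attached to $\lambda(\xi)\in\Gr_{T'}(C)$ is split by the Galois average of $-\lambda$. This average is central in $M$, so it is the Newton point of $b_M$. Restricting representations of $G$ to $T'$, we see that $\HN(\lambda(\xi)G(\cO))$ is the image of $[b_M]$.
\end{proof}

\section{The stratification of the $\BdR^+$-Grassmannian}

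By \eqref{eqplu}, degrees do not change when $C$ is enlarged. So $\smax(V_x)$, $v(x)$ and $\HN(x)$ depend only on the point of $|\Gr_G|$ underlying $x$.

\begin{thm}\label{thmstrat}
Let $[b']\in B(G)$.
\begin{enumerate}
\item We have
\[
\{x\in\Gr_G(C)\mid\HN(x)\geq[b']\}=\bigcup_{Q}\bigcup_{\lambda}S_{\lambda,Q}(C).
\]
Here $Q$ runs through the parabolic subgroups of $G$, and $\lambda$ through the cocharacters with $v_{Q,\lambda}\geq\nu_{b'}$ and $-\lambda^{\sharp_G}=\kappa_G(b')$.
\item The map $\HN:|\Gr_G|\to B(G)_{\HN}$ is semi-continuous: the set $\{\HN\geq[b']\}$ is closed, and the set $\{\HN\leq[b']\}$ is open. In particular, the stratum $\{\HN=[b']\}$ is locally closed. All three sets are stable under $G(F)$.
\item The assertions of (2) also hold in $|\Gr_{G,\mu}|$ and in $|\Gr_{G,\leq\mu}|$, for every $\mu$.
\end{enumerate}
\end{thm}

By \eqref{eqkey}, the topological part reduces to a statement about a single representation.

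\begin{lemma}\label{lemclosed}
For $0\neq V\in\Rep_FG$ and $s\in\Q$, each of the conditions $\smax(V_x)\geq s$ and $\smax(V_x)>s$ defines a closed subset of $|\Gr_G|$.
\end{lemma}

\begin{proof}
We work with affinoid perfectoid spaces $S=\Spa(R,R^+)$ over the completion of $\Fb$, and take $\xi$ from the period ring of that field. Then $\BdR^+(R)/\xi=R$.

\emph{Claim.} For $f\in\BdR(R)$, the set of points of $S$ at which $f$ specializes to an element of $\BdR^+$ is closed.

This is standard, compare \cite[19.1]{SW}. Say $f\in\xi^{-n}\BdR^+(R)$ with $n\geq1$. The set in question lies in the zero locus of the image of $\xi^nf$ in $R$. This locus is closed. By \cite[Section II.2]{Sch}, it is the homeomorphic image of an affinoid perfectoid space $\Spa(R_1,R_1^+)$ over $S$ on which that function is zero. There we have $f\in\xi^{-n+1}\BdR^+(R_1)$, and the claim follows by induction on $n$.

Degrees are integers. It is therefore enough to fix integers $r$ and $\delta$, and to show that the existence of an $r$-dimensional subspace of $V_x$ of degree at least $\delta$ is a closed condition. This can be checked on a cover of $\Gr_G$. So we consider a map $S\to\Gr_G$ given by an element $g\in G(\BdR(R))$.

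Let $Y$ be the set of decomposable vectors in $\bigwedge^rV$ of sup norm $1$ in a fixed basis. Since $F$ is locally compact, $Y$ is profinite. The space $S\times Y$ is affinoid perfectoid, with ring $R'=C^0(Y,R)$ and underlying space $|S|\times Y$. The coordinates of the tautological vector $u$ lie in $C^0(Y,F)=W(C^0(Y,\mathbb F_p))\otimes_{\Z_p}F$, which maps naturally to $\BdR^+(R')$. Apply the claim to the coordinates of $\xi^{-\delta}g^{-1}u$. By \eqref{eqplu}, it shows that the pairs $(x,u)$ for which the subspace of $V_x$ defined by $u$ has degree at least $\delta$ form a closed subset of $|S|\times Y$. Its projection to $|S|$ is closed because $Y$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmstrat}]
By Proposition \ref{propred}, we have $v(x)\geq\nu_{b'}$ if and only if $v_Q(x)\geq\nu_{b'}$ for some $Q$. This is (1).

Let $\chi$ run through a finite set of generators of the dominant cone. By \eqref{eqkey},
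\begin{align*}
\{x\mid v(x)\geq\nu_{b'}\}&=\bigcap_\chi\{x\mid\smax(V(\chi)_x)\geq\langle\chi,\nu_{b'}\rangle\},\\
\{x\mid v(x)\leq\nu_{b'}\}&=\bigcap_\chi\{x\mid\smax(V(\chi)_x)\leq\langle\chi,\nu_{b'}\rangle\}.
\end{align*}
By Lemma \ref{lemclosed}, the first set is closed and the second is open. The remaining condition $\kappa(x)=\kappa_G(b')$ is open and closed. An element $\gamma\in G(F)$ preserves $\kappa$ and induces isomorphisms $V_x\to V_{\gamma x}$, so $\HN(\gamma x)=\HN(x)$. This proves (2), and (3) follows by taking inverse images.
\end{proof}

\begin{remark}
In \cite[Thm.~4.2(1)]{NV}, the condition on $\lambda$ is written as an inequality in $B(G)$. As in the proof given there, it has to be read as an inequality of slope vectors, without passing to dominant conjugates. For example, a semi-stable point of $\Gr_{\GL_2,(1,0)}$ has slope vector $(0,1)$ for every Borel subgroup over $F$. Likewise, the last closedness assertion of \cite[Thm.~4.2(2)]{NV} is meant for the condition $\HN\geq[b']$.
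\end{remark}

\section{Weak admissibility, and strata in flag varieties}\label{secflag}

In our notation, $x$ is weakly admissible in the sense of \cite[Def.~4.1]{Vie} if $\langle\psi,v_Q(x)\rangle\leq0$ for all parabolic subgroups $Q$ and all dominant characters $\psi$ of $Q$ that are trivial on the center of $G$.

\begin{cor}
A point $x\in\Gr_G(C)$ is weakly admissible if and only if $\HN(x)$ is basic.
\end{cor}

\begin{proof}
If $v(x)$ is central, then $\langle\psi,v_Q(x)\rangle\leq\langle\psi,v(x)\rangle=0$ by Proposition \ref{propred}. Otherwise $P_x\neq G$, and the sum of the roots in $N_{P_x}$ pairs positively with $v_{P_x}(x)$.
\end{proof}

With this identification, the statement that the semi-stable stratum and the basic Newton stratum have the same classical points is Viehmann's earlier result \cite[Thm.~5.2]{Vie}.

\begin{prop}
Fix a section $C\to\cO$ of $\Fb$-algebras, and let $x=h\mu(\xi)^{-1}G(\cO)$ with $h\in G(C)$. Then the filtration of Theorem \ref{thmfil} is the Harder-Narasimhan filtration, in the sense of \cite{DOR}, of the Bialynicki-Birula image of $x$ in the flag variety. If $\mu$ is minuscule, this applies to every $x\in\Gr_{G,\mu}(C)$.
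\end{prop}

\begin{proof}
Let $V\in\Rep_FG$. The Bialynicki-Birula image of $x$ gives the decreasing filtration $\Fil^\bullet$ of $V_C$ split by $h\mu h^{-1}$, and the lattice of $V_x$ is $\sum_j\xi^{-j}\Fil^j\otimes_C\cO$. For an $F$-subspace $U$, choose a basis $(e_n)$ of $V_C$ adapted both to $U_C$ and to $\Fil^\bullet$, and let $m_n$ be the filtration degree of $e_n$. The vectors $\xi^{-m_n}e_n$ form a basis of the lattice. Hence $\deg U=\sum_{e_n\in U_C}m_n$, which is the degree of the filtration induced on $U_C$. The two degree functions agree, and therefore so do the two Harder-Narasimhan filtrations.

If $\mu$ is minuscule, the kernel of $G(\cO)\to G(C)$ fixes $\mu(\xi)^{-1}G(\cO)$. So every point of $\Gr_{G,\mu}(C)$ has the required form.
\end{proof}

\end{document}
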